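\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\CDGA}{\mathbf{CDGA}_{\K}^{\le 0}}
\newcommand{\DGArt}{\mathbf{DGArt}_{\K}^{\le 0}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
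\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Deformations of DG-algebras via lifting of subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of Manetti and Meazzini on formal deformation theory in model categories: deformations of a morphism are homotopy invariant, and deformations of a non-positively graded commutative DG-algebra are controlled by the derivations of a cofibrant resolution. The second result, and the lifting of trivial idempotents, follow from an elementary lemma on subalgebras whose proof uses neither derivations nor obstruction classes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a commutative DG-algebra in non-positive degrees over a field $\K$ of characteristic $0$, let $R\to X$ be a cofibrant resolution, and let $A$ be a local DG-Artin ring, also in non-positive degrees. Perturbing the differential of $A\otimes_\K R$ produces deformations of $X$. The basic theorem of the subject says that every deformation is equivalent to one of these, and that the perturbation is unique up to gauge action.

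Manetti and Meazzini \cite{MM} place this theorem in a general framework, by defining deformations of a morphism in any model category whose cofibrations are flat. They have two main results. One is that deformations do not change when the target is replaced by a weakly equivalent object. The other is that for DG-algebras their deformation functor is the one associated with the DG-Lie algebra $\Der^*_\K(R,R)$, in agreement with the theory of Hinich \cite{H04}, and that in degree $0$ it is the classical one. Here both results are proved from the definitions and in the same generality (Theorem~\ref{thm.invariance}, Theorem~\ref{thm.main} and Proposition~\ref{prop.classical}).

The second result presents two difficulties. A deformation whose special fibre is only quasi-isomorphic to $R$ must be replaced by one whose special fibre is $R$, and the perturbed algebras must be shown to be cofibrant. For the first, Hinich joins two DG-Lie algebras of derivations through a third and uses the homotopy invariance of Maurer--Cartan spaces. The second is left implicit in his paper, as observed in \cite[Remark 7.9]{MM}. In \cite{MM} both are settled by lifting trivial idempotents: an idempotent is lifted as a morphism of graded algebras and is then corrected by means of a complex of derivations, which has to be proved acyclic. A further induction on Maurer--Cartan elements shows that cofibrations are stable under perturbation. Nuiten \cite{Nui} obtains a form of the theorem from Koszul duality. The most direct earlier argument known to us is that of Pridham \cite[Section 2]{Pri}, who lifts the graded algebra, the differential and the morphism separately, and finds the joint obstruction in a complex of derivations with values in an acyclic cone. The papers \cite{H04,Nui,Pri} describe the whole space of deformations, in more general settings. Like \cite{MM}, we deal only with the set of equivalence classes.

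Our observation is that the required algebra can be found \emph{inside} one that is already given, so that no multiplication, differential or morphism has to be constructed. Let $D$ be flat over $A$, let $J$ be the kernel of a small extension, and let $S\subset D/JD$ be a cofibrant retract whose inclusion is a quasi-isomorphism. If $E\subset D$ is the preimage of $S$, then $E/JE\to S$ is a trivial fibration, and the preimage in $E$ of any section is a flat lifting of $S$. This is Lemma~\ref{lem.key}, and it removes both difficulties. Passing from $D$ to $E$ and then to $E/JE$ amounts to the classical pullback and pushout of square-zero extensions \cite[\S 18]{EGA}. The idea of looking for a lifting inside a larger algebra, starting from a section over the smaller base, comes from the proof of \cite[Theorem 6.13]{MM}.

The lifting theorems for idempotents and factorizations are thus no longer needed for the main results. Since they have other applications \cite{MM2}, we deduce them from the same lemma in Subsections~\ref{sec.idempotents} and~\ref{sec.factorizations}, which the reader may skip. One of them turns out to require an additional hypothesis (Example~\ref{ex.fibration}).

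No result of \cite{MM} is assumed. Sections~\ref{sec.notation} and~\ref{sec.flatness} and Propositions~\ref{prop.classical} and~\ref{prop.MC} contain elementary material that is also found there, with similar proofs, and are included to make the argument complete. Statements of \cite{MM} are numbered as in the arXiv version.

\section{Notation and preliminary results}\label{sec.notation}

For an object $A$ of a model category $\bM$ we write $\bM_A$ for the category of objects under $A$. Undercategories and overcategories carry the induced model structures. Besides the axioms, we use Quillen's description of the homotopy category \cite[Theorem 1.2.10]{Hov}:

\begin{itemize}
\item[(H)] \emph{Let $Q$ be cofibrant and $X$ fibrant. Every morphism $Q\to X$ in $\Ho(\bM)$ is represented by a morphism of $\bM$. Two morphisms $h_0,h_1\colon Q\to X$ agree in $\Ho(\bM)$ if and only if they are homotopic.}
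\end{itemize}
Homotopic means that there are a cofibration $(i_0,i_1)\colon Q\amalg Q\to C$, a weak equivalence $C\to Q$ left inverse to both $i_0$ and $i_1$, and a morphism $H\colon C\to X$ with $Hi_0=h_0$ and $Hi_1=h_1$. In particular $C$ is cofibrant and $i_0,i_1$ are weak equivalences.

\begin{definition}[{\cite[Definitions 2.9 and 2.13]{MM}}]
A morphism $A\to E$ is \textbf{flat} if the functor $-\amalg_AE\colon\bM_A\to\bM_E$ preserves trivial fibrations and their pullback squares. We then call $E$ a flat object of $\bM_A$. The model category is \textbf{strong left-proper} if all its cofibrations are flat.
\end{definition}

It follows from the definition that a composition of flat morphisms is flat.

\begin{lemma}\label{lem.pushout}
Pushout along a flat morphism preserves weak equivalences. If $\bM$ is strong left-proper, then pushout along any morphism $A\to K$ preserves weak equivalences between flat objects of $\bM_A$.
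\end{lemma}

\begin{proof}
A weak equivalence is a trivial cofibration followed by a trivial fibration, and pushout along a flat morphism preserves both. For the second claim, factor $A\to K$ as a cofibration $A\to K'$ followed by a weak equivalence. By the first claim $-\amalg_AK'$ preserves weak equivalences, and $E\amalg_AK'\to E\amalg_AK$ is a weak equivalence for every flat $E$. Now apply the 2 out of 3 axiom.
\end{proof}

Let $\CDGA$ be the category of commutative DG-algebras in non-positive degrees over a field $\K$ of characteristic $0$, with its projective model structure. The weak equivalences are the quasi-isomorphisms and the fibrations are the morphisms that are surjective in negative degrees. Thus all objects are fibrant, and the trivial fibrations are the surjections with acyclic kernel. By an $A$-\emph{algebra} we mean an object of $\CDGA$ under $A$. A morphism $A\to E$ is a cofibration exactly when the $A$-algebra $E$ is a retract of one which, without its differential, is a polynomial algebra over $A$. Given $A\to B$, we write $E_B=E\otimes_AB$ and call it the \emph{reduction} of $E$; the same notation applies to modules and morphisms.

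Let $\DGArt\subset\CDGA$ be the full subcategory of finite dimensional algebras $A=\K\oplus\m$, with $\m$ a nilpotent DG-ideal. By nilpotence, a graded $A$-module $N$ with $N_\K=0$ is zero (Nakayama's lemma). A surjection $A\to B$ in $\DGArt$ with kernel $J$ is a \emph{small extension} if $\m J=0$. The filtration $\m^iJ$ shows that every surjection is a finite composition of small extensions.

\section{Flatness of DG-algebras}\label{sec.flatness}

\begin{lemma}\label{lem.freeflat}
Let $A\in\CDGA$. An $A$-algebra that is free as a graded $A$-module is flat, and so is each of its retracts. In particular $\CDGA$ is strong left-proper.
\end{lemma}

\begin{proof}
Fibre products are computed on underlying modules, and trivial fibrations are the surjections with acyclic kernel. So $E$ is flat as soon as the functor $-\otimes_AE$ on DG-modules is exact and preserves acyclicity. These two properties pass to retracts. We may therefore assume that $E$ has a homogeneous basis, and then exactness is clear.

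Let $F_n\subset E$ be the submodule spanned by the basis elements of degree $\ge -n$, so that $F_{-1}=0$. Since $A$ lies in non-positive degrees, the differential of a basis element of degree $-n$ belongs to $F_{n-1}$. Hence $N\otimes_AE$ is the union of the subcomplexes $N\otimes_AF_n$, whose successive quotients are direct sums of shifts of $N$. It is therefore acyclic when $N$ is.
\end{proof}

\begin{lemma}\label{lem.flatfree}
Let $A\in\DGArt$ and let $E$ be a flat $A$-algebra. Every homogeneous lifting of a basis of $E_\K$ is a basis of the graded $A$-module $E$.
\end{lemma}

\begin{proof}
Let $t$ be a variable of degree $-1$ with $dt=1$. Then $A[t]\to\K[t]$ is a surjection of acyclic algebras, hence a trivial fibration, and its pullback along $\K\to\K[t]$ is $A\oplus\m t$. By flatness, $(A\oplus\m t)\otimes_AE\to E[t]$ is a pullback of the injective map $E_\K\to E_\K[t]$. It follows that $\m\otimes_AE\to E$ is injective, that is, $\Tor_1^A(\K,E)=0$ in the category of graded modules.

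A lifting of a basis gives a map $F\to E$ from a free graded module, with $F_\K\to E_\K$ bijective. It is surjective by Nakayama's lemma. Its kernel $N$ satisfies $N_\K=\Tor_1^A(\K,E)=0$, and so $N=0$.
\end{proof}

Over $A\in\DGArt$, flat therefore means free as a graded module. In particular flatness is preserved by reduction along morphisms of $\DGArt$. Moreover, if $E$ is flat and $I\subset A$ is a DG-ideal, then multiplication gives an isomorphism of complexes
\begin{equation}\label{eq.graded}
(I/\m I)\otimes_\K E_\K\xrightarrow{\ \cong\ } IE/\m IE .
\end{equation}

\begin{lemma}\label{lem.naka}
Let $A\in\DGArt$ and let $u\colon E\to E'$ be a morphism of $A$-algebras, with $E'$ flat.
\begin{enumerate}
\item If $u_\K$ is injective (resp.\ bijective), then $E$ is flat and $u$ is injective (resp.\ bijective).
\item If $E$ is flat, then $u$ is a weak equivalence if and only if $u_\K$ is.
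\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose homogeneous elements $x_i\in E$ lifting a basis of $E_\K$. They generate $E$ by Nakayama's lemma. By Lemma~\ref{lem.flatfree} the $u(x_i)$ are part (resp.\ all) of a basis of $E'$. Hence the $x_i$ are a basis of $E$, and the claim follows.

(2) One implication is Lemma~\ref{lem.pushout}. If $u_\K$ is a quasi-isomorphism, then by \eqref{eq.graded} $u$ induces quasi-isomorphisms on the successive quotients of the finite filtrations $\m^iE$ and $\m^iE'$. So $u$ is a quasi-isomorphism.
\end{proof}

\section{Deformations of a morphism and homotopy invariance}

Let $\bM$ be a strong left-proper model category. Fix morphisms $A\to K\xrightarrow{f}X$, with $X$ fibrant, and regard $X$ as an object of $\bM_A$.

\begin{definition}[{\cite[Definition 4.3]{MM}}]
A \textbf{deformation} of $f$ over $A$ is a morphism $g\colon E\to X$ in $\bM_A$ such that $E$ is flat and $E\amalg_AK\to X$ is a weak equivalence. A morphism of deformations is a morphism of $\bM_A$ over $X$. Two deformations are \textbf{equivalent}, written $g\sim g'$, if a zigzag of morphisms of deformations joins them. The collection of equivalence classes is denoted by $\Def_f(A)$.
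\end{definition}

In \cite{MM} pushout along $A\to K$ is also required to detect weak equivalences and isomorphisms between flat objects. This holds for $A\in\DGArt$ and $K=\K$ by Lemma~\ref{lem.naka}, but it plays no role in the present section.

\begin{lemma}\label{lem.homotopic}
In each of the following cases, if one of the two morphisms is a deformation, then so is the other, and they are equivalent:
\begin{enumerate}
\item $g\colon E\to X$ and $gu$, where $u\colon E'\to E$ is a weak equivalence of flat objects of $\bM_A$;
\item $h_0,h_1\colon Q\to X$, where $Q$ is cofibrant in $\bM_A$ and $h_0=h_1$ in $\Ho(\bM_A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) follows from Lemma~\ref{lem.pushout} and the 2 out of 3 axiom. For (2), take a homotopy $H\colon C\to X$ as in (H) and apply (1) with $g=H$ and $u=i_0,i_1$.
\end{proof}

\begin{theorem}[Homotopy invariance, {\cite[Theorem 5.3]{MM}}]\label{thm.invariance}
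If $\tau\colon X\to Y$ is a weak equivalence of fibrant objects, then composition with $\tau$ is a bijection $\Def_f(A)\to\Def_{\tau f}(A)$.
\end{theorem}

\begin{proof}
We construct the inverse. Given a deformation $g\colon E\to Y$, choose a trivial fibration $u\colon Q\to E$ with $Q$ cofibrant in $\bM_A$, and a morphism $h\colon Q\to X$ representing $\tau^{-1}gu$ in $\Ho(\bM_A)$. By Lemma~\ref{lem.homotopic}, $\tau h$ is a deformation and $\tau h\sim gu\sim g$. By 2 out of 3, $h$ is a deformation of $f$.

Let $v\colon E\to E'$ be a morphism from $g$ to a deformation $g'$, possibly the identity, and let $u'\colon Q'\to E'$ and $h'$ be any choices for $g'$. There is a lifting $w\colon Q\to Q'$ with $u'w=vu$. Both $h$ and $h'w$ represent $\tau^{-1}gu$, so $h\sim h'w\sim h'$. Thus $[g]\mapsto[h]$ is well defined, and it is a right inverse of composition with $\tau$. It is also a left inverse, because for $g=\tau g_0$ we may take $h=g_0u\sim g_0$.
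\end{proof}

\section{Lifting problems}

Throughout this section $A\to B$ is a surjection in $\DGArt$ with kernel $J$. Given a morphism $P\to D$ of $A$-algebras, we say that a factorization $P\to Q\to D$ \emph{lifts} a factorization $P_B\to S\to D_B$ if there is an isomorphism $Q_B\cong S$ under $P_B$ and over $D_B$.

\subsection{Lifting of subalgebras}

\begin{lemma}\label{lem.key}
Assume that $A\to B$ is a small extension. Let $P\to D$ be a morphism of flat $A$-algebras and let $P_B\to S\xrightarrow{s}D_B$ be a factorization of its reduction such that
\begin{equation}\label{eq.star}
P_B\to S\text{ is a cofibration and }s_\K\text{ is an injective quasi-isomorphism.}\tag{$*$}
\end{equation}
Then it lifts to a factorization $P\to Q\to D$, with $Q$ a flat subalgebra of $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.naka} we may regard $S$ as a subalgebra of $D_B=D/JD$. Its preimage $E\subset D$ is a $P$-subalgebra, and we have an exact sequence
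\[0\to JD/JE\to E/JE\to S\to 0 .\]
Since $\m J=0$, formula \eqref{eq.graded} gives $JD=J\otimes_\K D_\K$. Under this identification $JE=J\otimes_\K s_\K(S_\K)$, because $s_\K(S_\K)$ is the image of $E$ in $D_\K$. Hence
\[JD/JE=J\otimes_\K\coker(s_\K)\]
is acyclic, and $E/JE\to S$ is a trivial fibration of $P_B$-algebras. As $P_B\to S$ is a cofibration, there is a section $\sigma\colon S\to E/JE$ under $P_B$.

Let $Q\subset E$ be the preimage of $\sigma(S)$. It is a $P$-subalgebra mapping onto $S$, so $E=Q+JD$. Multiplying by $J$ and using $J^2=0$, we get $JE=JQ$. Therefore $Q_B=Q/JE=\sigma(S)$, which maps isomorphically onto $S\subset D_B$. Finally $Q_\K\to D_\K$ is the injective map $s_\K$, so $Q$ is flat by Lemma~\ref{lem.naka}.
\end{proof}

\begin{remark}\label{rem.star}
Condition \eqref{eq.star} holds whenever $P_B\to S$ is a cofibration and $s$ is a weak equivalence of $B$-algebras with a left inverse, for instance a section of a trivial fibration. Indeed $S$ and $D_B$ are flat over $B$, so $s_\K$ is a quasi-isomorphism by Lemma~\ref{lem.pushout}, and it still has a left inverse. Here $A\to B$ need not be small.
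\end{remark}

\begin{corollary}[{cf.\ \cite[Corollary 6.14]{MM}}]\label{cor.cofibration}
A morphism $P\to M$ of flat $A$-algebras is a cofibration if $P_B\to M_B$ is a cofibration.
\end{corollary}

\begin{proof}
By induction we may assume that $A\to B$ is small. Factor the morphism as a cofibration $P\to D$ followed by a trivial fibration $D\to M$. Then $D$ is flat, and the surjection $D_B\to M_B$ is a trivial fibration by Lemma~\ref{lem.pushout}. It therefore has a section $s$ under $P_B$. Lemma~\ref{lem.key} lifts $P_B\to M_B\xrightarrow{s}D_B$ to $P\to Q\to D$. The composition $Q\to D\to M$ reduces to an isomorphism, so it is an isomorphism by Lemma~\ref{lem.naka}. Thus $P\to M$ is a retract of the cofibration $P\to D$.
\end{proof}

\begin{theorem}[Lifting of subalgebras]\label{thm.subalgebras}
Let $A\to B$ be any surjection in $\DGArt$ and let $P\to D$ be a morphism of flat $A$-algebras. Every factorization $P_B\to S\xrightarrow{s}D_B$ of its reduction that satisfies \eqref{eq.star} lifts to a cofibration $P\to Q$ followed by a weak equivalence $Q\to D$.
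\end{theorem}

\begin{proof}
Write $A\to B$ as a composition of small extensions and apply Lemma~\ref{lem.key} to each in turn. Condition \eqref{eq.star} persists at every step: the first morphism is again a cofibration by Corollary~\ref{cor.cofibration}, and the second still reduces to $s_\K$. The morphism $Q\to D$ is a weak equivalence by Lemma~\ref{lem.naka}.
\end{proof}

The rest of this section is not used in Section~\ref{sec.deformations}.

\subsection{Lifting of trivial idempotents}\label{sec.idempotents}

A \emph{trivial idempotent} is an idempotent endomorphism that is a weak equivalence. It induces the identity in cohomology, so the inclusion of its image is a weak equivalence with a left inverse.

\begin{theorem}[{\cite[Theorem 6.12]{MM}}]
Let $g\colon P\to D$ be a cofibration of flat $A$-algebras. Let $e$ be a trivial idempotent of the $A$-algebra $P$ and $\varphi$ a trivial idempotent of the $B$-algebra $D_B$, with $\varphi g_B=g_Be_B$. Then $D$ has a trivial idempotent $f$ such that $f_B=\varphi$ and $fg=ge$.
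\end{theorem}

\begin{proof}
Put $F=e(P)$ and $S=\varphi(D_B)$. The algebra $F$ is flat by Lemma~\ref{lem.naka}, and $F_B\to S$ is a cofibration, being a retract of $g_B$. By Theorem~\ref{thm.subalgebras}, the factorization $F_B\to S\to D_B$ lifts to a factorization $F\xrightarrow{j}Q\xrightarrow{i}D$ of $g|_F$, with $j$ a cofibration and $i$ a weak equivalence.

Let $\bC$ be the model category of $P$-algebras over $S$, in which $D$ and $Q$ are objects by means of
\[P\xrightarrow{g}D\to D_B\xrightarrow{\varphi}S,\qquad P\xrightarrow{je}Q\to Q_B=S .\]
The two compositions agree because $\varphi g_B=g_Be_B$. Since $\varphi$ is the identity on $S$, we have morphisms in $\bC$
\[D\xleftarrow{\ (g,i)\ }P\otimes_FQ\xrightarrow{\ (je,\id)\ }Q .\]
The left one is a weak equivalence, because $i$ is one, and so is the pushout $Q\to P\otimes_FQ$ of $F\to P$ along $j$. Hence there is a morphism $D\to Q$ in $\Ho(\bC)$. As $D$ is cofibrant and $Q$ is fibrant in $\bC$, (H) provides a morphism $r\colon D\to Q$ in $\bC$. This means that $rg=je$ and $r_B=\varphi$.

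The endomorphism $\theta=ri$ of $Q$ reduces to the identity, so it is invertible, and $\theta j=rg|_F=j$. Then $f=i\theta^{-1}r$ is idempotent, reduces to $\varphi$, and satisfies $fg=ije=ge$. It is a weak equivalence because $i$ and $ri$ are.
\end{proof}

\subsection{Lifting of factorizations}\label{sec.factorizations}

\begin{theorem}[{cf.\ \cite[Theorems 6.13 and 6.15]{MM}}]
Let $P\to M$ be a morphism of flat $A$-algebras. Let $P_B\xrightarrow{i}S\xrightarrow{p}M_B$ be a factorization of its reduction into a cofibration and a fibration, at least one of which is trivial. Then it lifts to a factorization $P\xrightarrow{j}Q\xrightarrow{q}M$ such that:
\begin{enumerate}
\item $j$ is a cofibration, and it is trivial if $i$ is trivial;
\item $q$ is a trivial fibration if $p$ is trivial;
\item $q$ is a fibration if $p$ is surjective, or if $J$ is concentrated in degree $0$.
\end{enumerate}
\end{theorem}

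\begin{proof}
Factor $P\to S\times_{M_B}M$ as a cofibration $P\to D$ followed by a fibration, taking the cofibration trivial if $i$ is trivial, and the fibration trivial otherwise. Since $M\to M_B$ is surjective, the induced morphism $r\colon D_B\to S$ is a fibration. It is also a weak equivalence. In the first case this holds because $P_B\to D_B$ and $i$ are weak equivalences. In the second case $p$ is trivial, hence $D\to M$ is a trivial fibration, and its reduction $pr$ is a weak equivalence by Lemma~\ref{lem.pushout}.

Choose a section $s$ of $r$ under $P_B$ and lift $P_B\to S\xrightarrow{s}D_B$ to $P\xrightarrow{j}Q\to D$ by Theorem~\ref{thm.subalgebras}. The composition $q\colon Q\to D\to M$ reduces to $prs=p$. By Lemma~\ref{lem.naka}, $j$ (resp.\ $q$) is a weak equivalence if $i$ (resp.\ $p$) is.

The module $C=\coker(q)$ satisfies $C/JC=\coker(p)$. If $p$ is surjective, in particular if it is trivial, then $C=0$. If $J$ is concentrated in degree $0$, then $C^n=JC^n$ for $n<0$, so these components vanish.
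\end{proof}

\begin{example}\label{ex.fibration}
In \cite[Theorem 6.15]{MM} conclusion (3) is stated with no hypothesis on $p$ or $J$, but some hypothesis is necessary. Take $P=A=\K[\varepsilon]$, $B=\K$ and $M=A[x]$, with $\deg\varepsilon=-1$, $\deg x=0$ and zero differentials. Then $\K\to\K\to\K[x]$ is a trivial cofibration followed by a fibration. In any lifting $A\to Q\to A[x]$ the first morphism is surjective, by Nakayama's lemma. So the image of the second misses the element $\varepsilon x$ of degree $-1$. The main results of \cite{MM} are not affected, since they use that theorem only for $M=0$.
\end{example}

\section{Deformations of DG-algebras}\label{sec.deformations}

For $X\in\CDGA$ and $A\in\DGArt$, write $\Def_X(A)$ for the classes of deformations of $\K\to X$ over $A\to\K$. Reduction $E\mapsto E_B$ makes this a functor of $A$. By Lemma~\ref{lem.naka}, every morphism of deformations is a weak equivalence.

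\subsection{Strict deformations}

A deformation $E\to X$ is \textbf{strict} if $E_\K\to X$ is an isomorphism. Again by Lemma~\ref{lem.naka}, every morphism between strict deformations is an isomorphism. Let $\D_X(A)$ be the set of their isomorphism classes.

Suppose that $X$ and $A$ are concentrated in degree $0$. A strict deformation then has an $A$-basis in degree $0$. Over a local Artin ring a module $H$ is flat if and only if it is free, if and only if $\Tor_1^A(\K,H)=0$ (see the end of the proof of Lemma~\ref{lem.flatfree}). So in this case $\D_X(A)$ is the set of classical deformations of $X$.

\begin{proposition}[{\cite[Proposition 7.3]{MM}}]\label{prop.classical}
If $X$ and $A$ are concentrated in degree $0$, then $\D_X(A)\to\Def_X(A)$ is bijective, with inverse $H^0$.
\end{proposition}

\begin{proof}
Let $E\to X$ be a deformation and put $H=H^0(E)$. By \eqref{eq.graded} the complexes $\m^iE/\m^{i+1}E$ have cohomology only in degree $0$, so $E$ is a free resolution of the $A$-module $H$. Hence $\Tor_1^A(\K,H)=H^{-1}(E_\K)=0$ and $H_\K=H^0(E_\K)\cong X$. Thus $H$ is a strict deformation and $E\to H$ is a morphism of deformations. It remains to note that $H^0$ fixes strict deformations and turns morphisms of deformations into isomorphisms.
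\end{proof}

\begin{theorem}[{\cite[Theorem 7.5]{MM}}]\label{thm.strict}
If $R\in\CDGA$ is cofibrant, then $\D_R(A)\to\Def_R(A)$ is bijective for every $A\in\DGArt$.
\end{theorem}

\begin{proof}
\emph{Injectivity.} Let $\bC$ be the model category of $A$-algebras over $R$. A strict deformation is fibrant in $\bC$, since it surjects onto $R$, and it is cofibrant by Corollary~\ref{cor.cofibration}. Two equivalent strict deformations are isomorphic in $\Ho(\bC)$. By (H) there is a morphism between them in $\bC$, and any such morphism is an isomorphism.

\emph{Surjectivity.} Factor a deformation $E\to R$ as a trivial cofibration $E\to D$ followed by a fibration. Then $D$ is flat, and $D\to R$ is an equivalent deformation by Lemma~\ref{lem.homotopic}. The morphism $D_\K\to R$ is a trivial fibration, so it has a section $s$. Theorem~\ref{thm.subalgebras} lifts $\K\to R\xrightarrow{s}D_\K$ to $A\to Q\to D$. The composition $Q\to D\to R$ is a strict deformation, and $Q\to D$ is a morphism of deformations.
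\end{proof}

\subsection{The controlling DG-Lie algebra}

Let $R$ be cofibrant and $L=\Der^*_\K(R,R)$. Recall that $\Def_L(A)$ is the set of solutions $\xi\in(\m\otimes L)^1$ of the Maurer--Cartan equation, modulo the gauge action of $\exp(\m\otimes L)^0$. Here tensor products are over $\K$ and degrees are total degrees.

Let $d$ be the differential of $A\otimes R$. Since $\m$ has finite dimension, $\m\otimes L$ is the DG-Lie algebra of $A$-linear derivations of $A\otimes R$ with values in $\m\otimes R$, and its differential is $[d,-]$. The Maurer--Cartan equation $[d,\xi]+\frac12[\xi,\xi]=0$ and the gauge action then take the form
\begin{equation}\label{eq.MC}
(d+\xi)^2=0,\qquad d+e^a*\xi=e^a(d+\xi)e^{-a}.
\end{equation}
For a solution $\xi$, let $R_\xi$ be the $A$-algebra $(A\otimes R,d+\xi)$. It is flat by Lemma~\ref{lem.freeflat}, so the projection $R_\xi\to R$ is a strict deformation.

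\begin{proposition}[{\cite[Theorem 7.11]{MM}}]\label{prop.MC}
The assignment $\xi\mapsto R_\xi$ induces an isomorphism of functors $\Def_L\to\D_R$.
\end{proposition}

\begin{proof}
Let $E\to R$ be a strict deformation. As a graded algebra $R$ is a retract of a polynomial algebra, so the surjection $E\to R$ has a section as a morphism of graded algebras. The $A$-linear extension $A\otimes R\to E$ of this section is bijective by Lemma~\ref{lem.flatfree}. The differential of $E$ corresponds to a derivation that agrees with $d$ on $A$ and modulo $\m$. It is therefore of the form $d+\xi$, and $E\cong R_\xi$.

An isomorphism of deformations $R_\xi\to R_\eta$ is an automorphism of the graded $A$-algebra $A\otimes R$ that is the identity modulo $\m$ and conjugates $d+\xi$ to $d+\eta$. Since $\m$ is nilpotent and $\K$ has characteristic $0$, exponential and logarithm identify the automorphisms that are the identity modulo $\m$ with the elements $a\in(\m\otimes L)^0$. By \eqref{eq.MC}, $R_\xi\cong R_\eta$ if and only if $\xi$ and $\eta$ are gauge equivalent. Finally, the construction of $R_\xi$ commutes with reduction along any morphism of $\DGArt$.
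\end{proof}

\begin{theorem}[{\cite[Corollary 7.12]{MM}}]\label{thm.main}
Let $\pi\colon R\to X$ be a weak equivalence in $\CDGA$, with $R$ cofibrant. Then
\[\Def_{\Der^*_\K(R,R)}\longrightarrow\Def_X,\qquad[\xi]\mapsto[R_\xi\to R\xrightarrow{\pi}X],\]
is an isomorphism of functors on $\DGArt$. In particular $\Def_X$ is set-valued, and its tangent-obstruction complex is $H^*(\Der^*_\K(R,R))\cong\Ext^*_X(\mathbb{L}_{X/\K},X)$.
\end{theorem}

\begin{proof}
The morphism is the composition $\Def_L\to\D_R\to\Def_R\to\Def_X$. The three arrows are isomorphisms by Proposition~\ref{prop.MC}, Theorem~\ref{thm.strict} and Theorem~\ref{thm.invariance}, respectively.

The module of differentials $\Omega_{R/\K}$ is a retract of a semifree DG-module, so $\Hom^*_R(\Omega_{R/\K},-)$ preserves quasi-isomorphisms. Hence $L=\Hom^*_R(\Omega_{R/\K},R)$ is quasi-isomorphic to $\Hom^*_X(\Omega_{R/\K}\otimes_RX,X)$. This complex computes the stated Ext groups, since $\Omega_{R/\K}\otimes_RX$ is a cofibrant model of the cotangent complex $\mathbb{L}_{X/\K}$.
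\end{proof}

\end{document}
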